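\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cstar}{\texorpdfstring{$\mathrm{C}^*$}{C*}-}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
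\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The quasi-regular \cstar algebra of Thompson's group \texorpdfstring{$T$}{T}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quasi-regular representation of Thompson's group $T$ on $\ell^2(T/F)$ generates a Kirchberg algebra, which answers a question of Kalantar and Scarparo. This algebra satisfies the universal coefficient theorem and has $K_0=0$ and $K_1=\Z$, so it is determined up to isomorphism. We prove corresponding results for all Thompson--Stein groups of the circle, and we deduce that the \cstar algebra generated by $F$ inside the Cuntz algebra $\Ocal_2$ is nuclear.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thompson's group $T$ consists of the orientation preserving homeomorphisms of the circle $\R/\Z$ that preserve the set of dyadic points and are piecewise affine, with finitely many breakpoints, all of them dyadic, and with slopes in $2^\Z$. The stabiliser of $0$ is Thompson's group $F$, and by allowing finitely many jumps one obtains Thompson's group $V$, see \cite{CFP}. The three groups permute the dyadic points of $[0,1)$, and this gives a unitary representation $\pi$ of $V$ whose restriction to $T$ is the quasi-regular representation $\lambda_{T/F}$. Nekrashevych \cite{Nek} found that $V$ sits naturally in the unitary group of the Cuntz algebra $\Ocal_2$, and Haagerup and Olesen proved in \cite[Proposition~4.3]{HO} that
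\[
C^*_\pi(F)\subsetneq C^*_\pi(T)\subsetneq C^*_\pi(V)=\Ocal_2 .
\]

The last equality was extended to topological full groups of ample groupoids by Brix and Scarparo \cite{BS}. The algebra in the middle is less well understood. Kalantar and Scarparo \cite{KS} used boundary maps to show that it is simple and has no traces, and they asked whether it is a \emph{Kirchberg algebra}, that is, separable, simple, nuclear and purely infinite \cite[Question~6.2]{KS}. Flores and Gondek \cite{FG} have recently proved that it is purely infinite. Their result covers the Thompson--Stein groups \cite{Stein}, in which the dyadic rationals and the powers of $2$ are replaced by other groups of real numbers. This leaves nuclearity, which to our knowledge has remained open, as have the computation of the K-theory and the universal coefficient theorem (UCT).

We settle these three points. For every Thompson--Stein group $T$ of the circle, with point stabiliser $F$, the algebra $C^*_{\lambda_{T/F}}(T)$ is a Kirchberg algebra satisfying the UCT, and its K-theory can be read off from that of a group of affine maps of the line (Theorem~\ref{thm:main}). For Thompson's own group we obtain the unique unital UCT Kirchberg algebra with $K_0=0$ and $K_1=\Z$ (Corollary~\ref{cor:T}). So it is not isomorphic to $\Ocal_2$, even abstractly. We also locate it inside $\Ocal_2$. Haagerup and Olesen distinguished the two algebras by means of two states of $\Ocal_2$ that agree on $T$. The corresponding representations $\pi_+$ and $\pi_-$ both act on $\ell^2(T/F)$, and we show that $C^*_\pi(T)$ is exactly the set of elements on which they agree (Corollary~\ref{cor:equaliser}).

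The first step is to prove that $C^*_\pi(T)$ contains all continuous functions on the circle (Proposition~\ref{prop:functions}). For $V$, the argument of \cite{HO} produces indicator functions of intervals as norm limits of averages over subgroups with small support. This cannot work for $T$, whose algebra does not contain these indicator functions. However, they do belong to its bidual, and this is enough. Projections onto the vectors fixed by such subgroups are a familiar tool for proving that a given Koopman representation is irreducible; see \cite{Gar,Dud} for results of this kind about Thompson's groups. We use them in the universal representation.

Once the continuous functions are available, $C^*_\pi(T)$ appears as a quotient of the \cstar algebra of the groupoid of germs of $T$. This groupoid is not Hausdorff, so Tu's theorem on the UCT \cite{Tu} does not apply to it directly. We proceed differently. The algebra $\Ocal_2$ is the crossed product of a partial action of the dyadic affine group on a Cantor set, obtained by cutting the circle at every dyadic point. We fill each cut with an interval, as in Denjoy's construction, and get an extension $M$ of $\Ocal_2$ by the suspension of the compact operators. The comparison of a circle with a Cantor set in this way goes back to Putnam, Schmidt and Skau \cite{PSS}, and Putnam's excision theorem \cite{Put} computes K-theory in situations of this type. To obtain the UCT we need more than an isomorphism of K-groups. We construct an asymptotic morphism in the sense of Connes and Higson \cite{CH} that retracts $M$ onto $C^*_\pi(T)$ (Theorem~\ref{thm:retraction}), and we show that it is a homotopy inverse of the inclusion (Theorem~\ref{thm:equivalence}).

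The K-theory is computed in Section~\ref{sec:K} by passing from the partial action to its enveloping action, where a theorem of Cuntz, Echterhoff and Li \cite{CEL} applies. Section~\ref{sec:F} contains an application to $F$. We describe $C^*_\pi(F)$ as an extension of a commutative algebra by the stabilisation of $C^*_\pi(T)$, and conclude that it is nuclear. Nuclearity would be automatic for an amenable group, but a proof that $F$ is not amenable has recently appeared in \cite{OAI}. We do not use that result.

\section{Germinal representations and continuous functions}\label{sec:germinal}

In this section $G$ is a discrete group acting on a compact Hausdorff space $X$. The \emph{support} of $g\in G$ is the closure of the set of points moved by $g$. For an open set $U\subseteq X$ we write $G_U$ for the subgroup of elements whose support is contained in $U$.

\begin{definition}
An open set $U\subseteq X$ is \emph{transient} if there is no $G_U$-invariant Radon probability measure $\nu$ on $X$ with $\nu(U)=1$.
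\end{definition}

\begin{example}\label{ex:wandering}
Suppose that every point of $U$ has an open neighbourhood $W$ for which there is $g\in G_U$ such that the sets $g^nW$, $n\in\Z$, are pairwise disjoint. A finite $G_U$-invariant Radon measure vanishes on each such $W$, and hence on $U$. So $U$ is transient.
\end{example}

Let $(\pi,\rho)$ be a covariant pair with values in a unital \cstar algebra $D$. Thus $\pi$ is a homomorphism from $G$ to the unitary group of $D$, the map $\rho\colon C(X)\to D$ is a unital $*$-homomorphism, and $\pi(g)\rho(f)\pi(g)^*=\rho(f\circ g^{-1})$. Following \cite{KS}, we call the pair \emph{germinal} if $\pi(g)\rho(f)=\rho(f)$ whenever $g$ fixes a neighbourhood of $\supp f$ pointwise.

\begin{proposition}\label{prop:functions}
Let $(\pi,\rho)$ be a germinal pair with values in $D$, and let $Y\subseteq X$ be an open set all of whose open subsets are transient. Then $\rho(C_0(Y))$ is contained in the \cstar algebra $C^*_\pi(G)$ generated by $\pi(G)$.
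\end{proposition}

\begin{proof}
We let $D$ act in its universal representation. Every bounded functional on $D$ is then weak operator continuous, so the Hahn--Banach theorem gives
\begin{equation}\label{eq:HB}
D\cap \pi(G)''=C^*_\pi(G).
\end{equation}
Let $E$ be the regular spectral measure of $\rho$. Fix an open set $U\subseteq Y$ and let $P_U\in\pi(G)''$ be the projection onto the vectors fixed by $G_U$. We claim that $P_U=E(X\setminus U)$.

Given $g\in G_U$, take $f\in C(X)$ with support in $U$ and equal to $1$ on a neighbourhood of the support of $g$. Then $(\pi(g)-1)\rho(1-f)=0$. As $\rho(1-f)E(X\setminus U)=E(X\setminus U)$, it follows that $E(X\setminus U)\leq P_U$. If the inequality were strict, there would be a $G_U$-fixed unit vector $\xi$ in the range of $E(U)$. Then $\langle E(\cdot)\xi,\xi\rangle$ would be a $G_U$-invariant Radon probability measure giving mass $1$ to $U$. This is impossible, and the claim follows.

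Hence $E(U)\in\pi(G)''$ for every open $U\subseteq Y$. For positive $f\in C_0(Y)$, the operator $\rho(f)$ is a norm limit of linear combinations of the projections $E(\{f>c\})$ with $c>0$. So $\rho(f)\in \pi(G)''$, and we conclude by \eqref{eq:HB}.
\end{proof}

\section{Thompson--Stein groups and partial actions of affine groups}\label{sec:stein}

For the rest of the paper we fix a non-trivial countable subgroup $\Lambda$ of the multiplicative group $(0,\infty)$, a countable subgroup $\Gamma$ of $\R$ which is invariant under multiplication by $\Lambda$, and a positive number $\ell\in\Gamma$. Note that $\Gamma$ is dense in $\R$. We put $X:=\R/\ell\Z$ and $\Omega:=\Gamma/\ell\Z$.

\begin{definition}[\cite{Stein}]
The \emph{Thompson--Stein group} $T=T(\Gamma,\Lambda,\ell)$ consists of the orientation preserving homeomorphisms of $X$ that map $\Omega$ onto itself and are piecewise affine, with finitely many breakpoints, all in $\Omega$, and with slopes in $\Lambda$. We denote by $F$ the stabiliser of $0$.
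\end{definition}

Thompson's groups correspond to $(\Gamma,\Lambda,\ell)=(\Z[1/2],2^\Z,1)$. Since $T$ contains the rotations by elements of $\Omega$, we may identify $T/F$ with $\Omega$, and $\lambda_{T/F}$ with the permutation representation $\pi$ of $T$ on $\Hcal:=\ell^2(\Omega)$.

\begin{example}\label{ex:bump}
Let $x\in\Omega$, $\mu\in\Lambda$ and $d\in\Gamma$ with $0<(1+\mu)d<\ell$. There is an element $\beta_{x,\mu,d}\in T$ with slope $\mu$ on $[x,x+d]$ and slope $\mu^{-1}$ on $[x+d,x+(1+\mu)d]$, which is the identity elsewhere. If $\mu>1$, it moves every point of the arc $(x,x+(1+\mu)d)$ forwards, and its powers push every compact subset of this arc towards the final endpoint. Every open set $U\subseteq X$ is covered by arcs of this kind with closure in $U$. By Example~\ref{ex:wandering}, every open subset of $X$ is transient for $T$, and every open subset of $X\setminus\{0\}$ is transient for $F$.
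\end{example}

Let $\Aff:=\Gamma\rtimes\Lambda$ be the group of maps $y\mapsto \mu y+x$ of $\R$ with $\mu\in\Lambda$ and $x\in\Gamma$. It is amenable, so there is no need to distinguish full and reduced crossed products. It acts on the commutative \cstar algebra
\[
\Ccal:=\overline{\operatorname{span}}\,\{1_{(x,\infty)}\colon x\in\Gamma\}\subseteq L^\infty(\R).
\]
The elements of $\Ccal$ are uniform limits of step functions, so they have one-sided limits $f(x\pm)$ at every point, and a limit at $+\infty$. Those that vanish at $+\infty$ form an invariant ideal $\Ccal_0$, which is the closed span of the functions $1_I$ with $I$ a bounded interval with endpoints in $\Gamma$. We write $u_g$, $g\in\Aff$, for the canonical unitaries of the crossed products, and define
\[
p:=1_{(0,\ell)},\qquad \Dcal:=p\,\Ccal_0,\qquad A:=p(\Ccal_0\rtimes\Aff)p .
\]

\begin{remark}\label{rem:A}
The translates of $p$ generate $\Ccal_0$ as an ideal. In the language of \cite{Aba}, the action on $\Ccal_0$ is the enveloping action of its restriction to $\Dcal$, and $A$ is the crossed product of this partial action. In particular $A$ is a full corner of $\Ccal_0\rtimes \Aff$. Crossed products of separable commutative \cstar algebras by countable amenable groups are nuclear and satisfy the UCT \cite{Tu}, so $A$ has both properties.
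\end{remark}

We regard the elements of $\Dcal$ as functions on $X$, defined almost everywhere. Then $\Dcal$ contains $C(X)$, and it contains the sawtooth function
\[
s(y):=y/\ell\qquad(0<y<\ell),
\]
whose only jump is at $0$, with $s(0+)=0$ and $s(0-)=1$.

Given $g\in T$, viewed as a bijection of $[0,\ell)$, divide $(0,\ell)$ into intervals $I_1,\dots,I_n$ with endpoints in $\Gamma$ such that $g$ agrees on $I_i$ with some $g_i\in\Aff$. Put $v_g:=\sum_iu_{g_i}1_{I_i}$. This does not depend on the subdivision, and $v$ is a homomorphism from $T$ to the unitary group of $A$. For $f\in\Dcal$ and $g,k\in T$ we have $v_gfv_g^*=f\circ g^{-1}$ and
\begin{equation}\label{eq:germ}
v_gf=v_kf\quad\text{if $g$ and $k$ agree almost everywhere on }\{f\neq0\},
\end{equation}
because two affine maps that agree at two points are equal.

\begin{notation}
We write $B$ for the \cstar subalgebra of $A$ generated by $v(T)$, and $R_x\in B$ for the unitary corresponding to the rotation by $x\in\Omega$. We abbreviate $\Kb(\Hcal)$ to $\Kb$ and denote its matrix units by $e_{xy}$, $x,y\in\Omega$.
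\end{notation}

\begin{lemma}\label{lem:generators}
The algebra $B$ contains $C(X)$, and $A$ is generated by $B$ and $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:germ}, $v$ and the inclusion of $C(X)$ in $A$ form a germinal pair. So the first assertion follows from Proposition~\ref{prop:functions} and Example~\ref{ex:bump}.

A step function with jumps in $\Omega$ is the sum of a continuous function and a linear combination of the rotates $R_xsR_x^*$. Hence $\Dcal\subseteq C^*(B,s)$. The algebra $A$ is the closed span of the elements $u_g1_I$, where $I=(x,x+d)$ has endpoints in $\Gamma$ and both $I$ and $gI$ lie in $(0,\ell)$. After subdividing $I$, we may assume that $(1+\mu)d<\ell$, where $\mu$ is the slope of $g$. Let $k\in T$ be $\beta_{x,\mu,d}$ followed by the rotation by $g(x)-x$. Then $k$ agrees with $g$ on $I$, so $u_g1_I=v_k1_I\in C^*(B,s)$.
\end{proof}

The simplicity of $B$ and its pure infiniteness are known from \cite{KS,FG}. With Lemma~\ref{lem:generators} at hand, both follow from the usual argument for boundary actions (cf.\ \cite{LS}), which we include.

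\begin{proposition}\label{prop:pi}
The \cstar algebras $A$ and $B$ are simple and purely infinite.
\end{proposition}

\begin{proof}
It suffices to find, for every non-zero positive $a\in A$, an element $y\in B$ such that $y^*ay$ is invertible. The canonical conditional expectation $E\colon A\to\Dcal$ is faithful, so we may assume that $\|E(a)\|=1$. Take a self-adjoint finite sum $a'=\sum_{g\in S}f_gu_g\in A$, whose coefficients are step functions, such that $\|a-a'\|<1/4$. Then $f_e=E(a')$ has a constant value $c>3/4$ on some interval. An affine map other than the identity has at most one fixed point. So this interval contains an interval $J$ with endpoints in $\Gamma$ such that $gJ\cap J=\emptyset$ for all $g\in S\setminus\{e\}$. Thus $1_Ja'1_J=c1_J$, and $1_Ja1_J\geq\frac12 1_J$.

Cover $X$ by arcs $U_1,\dots,U_n$ as in Example~\ref{ex:bump}, and take positive functions $f_i\in C_c(U_i)$ with $\sum_if_i^2=1$. Let $J_1,\dots,J_n$ be disjoint non-empty open subintervals of $J$. A high power of the element of Example~\ref{ex:bump} supported on $\overline{U_i}$, followed by a rotation, gives $g_i\in T$ with $g_i(\supp f_i)\subseteq J_i$. Then $y:=\sum_iv_{g_i}f_i$ belongs to $B$, and it satisfies $y^*y=1$ and $1_Jy=y$. Hence $y^*ay\geq\frac12$.
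\end{proof}

There are two representations $\rho_\pm$ of $\Ccal\rtimes\Aff$ on $\ell^2(\Gamma)$, given by
\[
\rho_\pm(f)\delta_x=f(x\pm)\delta_x,\qquad \rho_\pm(u_g)\delta_x=\delta_{g(x)} .
\]
Let $w$ be the unitary that interchanges $\delta_0$ and $\delta_\ell$ and fixes the other basis vectors, and put $\pi_+:=\rho_+$ and $\pi_-:=w\rho_-(\cdot)w$. The operators $w-1$ and $\rho_+(1_{(x,\infty)})-\rho_-(1_{(x,\infty)})$ have rank one. Therefore
\begin{equation}\label{eq:compact}
\pi_+(a)-\pi_-(a)\text{ is compact for all }a\in\Ccal\rtimes\Aff .
\end{equation}
Both $\pi_+(p)$ and $\pi_-(p)$ are the projection onto $\ell^2(\Gamma\cap[0,\ell))$, which we identify with $\Hcal$. So $\pi_\pm$ restrict to unital representations of $A$ on $\Hcal$. Since the elements of $T$ are continuous on $X$, these satisfy
\begin{equation}\label{eq:pipm}
\pi_\pm(v_g)=\pi(g),\qquad \pi_\pm(f)\delta_x=f(x\pm)\delta_x\qquad(g\in T,\ f\in\Dcal,\ x\in\Omega),
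\end{equation}
where the one-sided limits are now taken in $X$. In particular $\pi_+$ and $\pi_-$ agree on $B$. They are faithful on $A$ by Proposition~\ref{prop:pi}, and we obtain:

\begin{corollary}\label{cor:B}
The map $v_g\mapsto\lambda_{T/F}(g)$ extends to an isomorphism from $B$ onto $C^*_{\lambda_{T/F}}(T)$.
\end{corollary}

\section{The Denjoy extension and an asymptotic retraction}\label{sec:denjoy}

The algebra $A$ distinguishes the two sides of each point of $\Omega$. In the next definition these two sides are joined by an interval.

\begin{definition}\label{def:M}
The \emph{Denjoy extension} of $A$ is the \cstar algebra $M$ of all pairs $(a,\gamma)\in A\oplus C([0,1],\Bb(\Hcal))$ such that
\[
\gamma(0)=\pi_+(a),\qquad\gamma(1)=\pi_-(a),\qquad \gamma(r)-\gamma(0)\in\Kb\quad\text{for all }r\in[0,1].
\]
We denote by $\iota\colon B\to M$ the embedding that sends $b$ to $b$ together with the constant path $\pi_+(b)=\pi_-(b)$.
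\end{definition}

By \eqref{eq:compact}, there is an exact sequence
\begin{equation}\label{eq:extension}
0\to C_0((0,1),\Kb)\to M\to A\to0 .
\end{equation}
It follows from Remark~\ref{rem:A} that $M$ is separable and nuclear and satisfies the UCT.

To retract $M$ onto $B$ we have to find room for the inserted intervals inside $B$. We first look at the point $0$. Let $N\subseteq B$ be the \cstar algebra generated by $C(X)$ and $v(F)$. The line $\mathbb{C}\delta_0$ is invariant under $\pi_+(N)$, so it defines a character $\vep$ of $N$, with $\vep(f)=f(0)$ and $\vep(v_g)=1$. Let $N_0:=\ker\vep$. Although $s$ does not belong to $B$, it multiplies $N_0$ into itself. The reason is that the two slopes at $0$ of an element of $F$ can be chosen independently.

\begin{lemma}\label{lem:ideal}
We have $sN_0\subseteq N_0$. Hence $N_0$ is an ideal of $C^*(N,s)$.
\end{lemma}

\begin{proof}
The algebra $N$ is the closed span of the elements $fv_g$ with $f\in C(X)$ and $g\in F$. So $N_0$ is the closed span of the elements $fv_g$ with $f(0)=0$ together with the elements $v_g-1$, where $g\in F$. If $f(0)=0$, then $sf$ is continuous and vanishes at $0$, so $sfv_g\in N_0$.

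Now let $g\in F$, and let $\mu$ be its slope to the right of $0$. For small $d$, the element $k:=\beta_{0,\mu,d}\in F$ agrees with $g$ on $[0,d]$. Thus $k$ is the identity outside $[0,(1+\mu)d]$, and $gk^{-1}$ is the identity outside $[\mu d,\ell]$. These are proper arcs of $X$, and $s$ is continuous on their interiors with limits at their endpoints. So there are $f_1,f_2\in C(X)$ that agree with $s$ on $(0,(1+\mu)d)$ and on $(\mu d,\ell)$, respectively. Taking adjoints in \eqref{eq:germ}, we get $(s-f_1)(v_k-1)=0$ and $(s-f_2)(v_{gk^{-1}}-1)=0$. Since $v_g-1=(v_k-1)+(v_{gk^{-1}}-1)v_k$, it follows that
\[
s(v_g-1)=f_1(v_k-1)+f_2(v_{gk^{-1}}-1)v_k\in N_0 .\qedhere
\]
\end{proof}

\begin{notation}
For a \cstar algebra $D$ we put $\As(D):=C_b([1,\infty),D)/C_0([1,\infty),D)$, and we identify $D$ with the classes of constant functions. A $*$-homomorphism and the map it induces on these quotients are denoted by the same letter. Injective maps induce injective maps, so $\As(B)\subseteq\As(A)$. An asymptotic morphism from $D_1$ to $D_2$ is, up to equivalence, a $*$-homomorphism $D_1\to\As(D_2)$.
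\end{notation}

By Lemma~\ref{lem:ideal}, $N_0$ has a sequential approximate unit of positive contractions which is quasicentral in $C^*(N,s)$. Interpolating linearly, we get a continuous one, $(n_t)_{t\geq1}$. Let $h_t:=1-n_t\in N$, and let $h\in\As(B)$ be the class of $(h_t)$. This is the usual way of excising a pure state, see \cite{AAP}. The element $h$ is a positive contraction which commutes with $s$ and annihilates $N_0$. In particular
\begin{equation}\label{eq:h}
fh=f(0)h\quad(f\in C(X)),\qquad v_gh=h\quad(g\in F),\qquad s(1-s)h=0 .
\end{equation}
Put $s_+:=1-s$ and $s_-:=s$, so that $s_\pm(0\pm)=1$ and $s_\pm(0\mp)=0$. By the last relation in \eqref{eq:h}, the elements $h_\pm:=s_\pm h\in\As(A)$ are orthogonal positive contractions with $s_\pm h_\pm=h_\pm$. Hence $h_\pm^n=s_\pm h^n$ for $n\geq1$, and
\begin{equation}\label{eq:calculus}
\varphi(h_\pm)=s_\pm\varphi(h)\qquad\text{for all }\varphi\in C_0(0,1].
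\end{equation}

\begin{lemma}\label{lem:theta}
There are $*$-homomorphisms $\theta_\pm\colon C_0((0,1],\Kb)\to\As(A)$, with orthogonal ranges, such that $\theta_\pm(\varphi\otimes e_{xy})=R_x\varphi(h_\pm)R_y^*$. For all $a\in A$, $\Phi\in C_0((0,1],\Kb)$ and $k\in\Kb$ they satisfy:
\begin{enumerate}
\item $a\,\theta_\pm(\Phi)=\theta_\pm(\pi_\pm(a)\Phi)$ in $\As(A)$;
\item $\pi_+(\theta_\pm(\Phi))-\pi_-(\theta_\pm(\Phi))=\pm\Phi(1)$ in $\As(\Bb(\Hcal))$;
\item $\pi_+(\theta_+(\Phi))\,k=\Phi(1)k$ and $\pi_+(\theta_-(\Phi))\,k=0$ in $\As(\Bb(\Hcal))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Omega\setminus\{0\}$. If $f\in C(X)$ is real, has $f(0)=1$ and has small enough support, then $fR_xf=0$. By \eqref{eq:h} we have $fh_\pm=h_\pm$, so $h_\epsilon R_xh_{\epsilon'}=0$ for any two signs $\epsilon,\epsilon'$. Also $h_+h_-=0$. Thus the formula in the statement defines two $*$-homomorphisms with orthogonal ranges on $C_0(0,1]\otimes \Kb(\ell^2(S))$, for every finite $S\subseteq\Omega$. They extend by continuity to $C_0((0,1],\Kb)$.

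For (1), we first show that $fh_\pm=f(0\pm)h_\pm$ for $f\in\Dcal$. Indeed, $h_\pm=bs_\pm h_\pm$ for every $b\in C(X)$ with $b(0)=1$. The norm of $(f-f(0\pm))bs_\pm$ is as small as we please if $0\leq b\leq1$ and $b$ is supported close enough to $0$, and the assertion follows. Applying it to $R_x^*fR_x$, we obtain
\[
fR_xh_\pm=f(x\pm)R_xh_\pm\qquad(f\in\Dcal,\ x\in\Omega).
\]
For $g\in T$ we have $v_gR_x=R_{g(x)}v_{g'}$ with $g'\in F$, and $v_{g'}h_\pm=v_{g'}hs_\pm=h_\pm$ by \eqref{eq:h}. Hence
\[
v_gR_xh_\pm=R_{g(x)}h_\pm .
\]
Both identities persist when $h_\pm$ is replaced by $\varphi(h_\pm)$. Comparing with \eqref{eq:pipm}, we see that (1) holds for $a\in\Dcal\cup v(T)$. This set is self-adjoint and generates $A$, so (1) holds for all $a$.

In (2) and (3) it is enough to treat $\Phi=\varphi\otimes e_{00}$, because $\pi_+$ and $\pi_-$ agree on the rotations. Then $\theta_\pm(\Phi)$ is the class of $(s_\pm\varphi(h_t))_t$, by \eqref{eq:calculus}. Put $Z_t:=\pi_+(\varphi(h_t))=\pi_-(\varphi(h_t))$. Since $\vep(h_t)=1$, we have $Z_te_{00}=e_{00}Z_t=\varphi(1)e_{00}$. Together with $\pi_+(s_\pm)-\pi_-(s_\pm)=\pm e_{00}$, this gives (2). For $x\neq0$ take $f\in C(X)$ with $f(0)=0$ and $f(x)=1$. Then $\varphi(h_t)f\to0$, so $Z_t\delta_x\to0$. Therefore $Z_tk\to\varphi(1)e_{00}k$ in norm for every compact $k$. As $\pi_+(s_+)e_{00}=e_{00}$ and $\pi_+(s_-)e_{00}=0$, this gives (3).
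\end{proof}

Given $(a,\gamma)\in M$ and $\sigma\in[0,1]$, define $\gamma_\pm^\sigma\in C_0((0,1],\Kb)$ by
\[
\gamma^\sigma_+(r):=\gamma(\sigma r/2)-\gamma(0),\qquad\gamma^\sigma_-(r):=\gamma(1-\sigma r/2)-\gamma(1),
\]
and put
\begin{equation}\label{eq:psi}
\psi_\sigma(a,\gamma):=a+\theta_+(\gamma^\sigma_+)+\theta_-(\gamma^\sigma_-)\in\As(A).
\end{equation}
For a second element $(b,\eta)\in M$ we have
\[
(\gamma\eta)^\sigma_\pm=\pi_\pm(a)\eta^\sigma_\pm+\gamma^\sigma_\pm\pi_\pm(b)+\gamma^\sigma_\pm\eta^\sigma_\pm .
\]
By Lemma~\ref{lem:theta}(1), its adjoint, and the orthogonality of the ranges of $\theta_+$ and $\theta_-$, each $\psi_\sigma\colon M\to\As(A)$ is therefore a $*$-homomorphism. For $\sigma=1$ the two halves of the inserted interval meet, and this forces the range into $\As(B)$.

\begin{theorem}\label{thm:retraction}
The $*$-homomorphism $\psi:=\psi_1$ maps $M$ into $\As(B)$, and $\psi(\iota(b))=b$ for all $b\in B$.
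\end{theorem}

\begin{proof}
The second assertion is clear from \eqref{eq:psi}. For the first, given $\varphi\in C[0,1]$, let $f_\varphi:=\varphi(0)s_++\varphi(1)s_-$ and
\[
m_\varphi:=\bigl(f_\varphi,\ r\mapsto\pi_+(f_\varphi)+(\varphi(r)-\varphi(0))e_{00}\bigr).
\]
This belongs to $M$ by \eqref{eq:pipm}. The \cstar algebra generated by $\iota(B)$ and the elements $m_\varphi$ maps onto $A$, by Lemma~\ref{lem:generators}. It also contains the kernel in \eqref{eq:extension}, because $\iota(R_x)m_\varphi\iota(R_y)^*=(0,\varphi\otimes e_{xy})$ when $\varphi(0)=\varphi(1)=0$. So it is all of $M$, and we only have to show that $\psi(m_\varphi)\in\As(B)$.

Using \eqref{eq:calculus}, we compute
\begin{align*}
\psi(m_\varphi)&=f_\varphi+s_+\bigl(\varphi(h/2)-\varphi(0)\bigr)+s_-\bigl(\varphi(1-h/2)-\varphi(1)\bigr)\\
&=\varphi(h/2)+s\bigl(\varphi(1-h/2)-\varphi(h/2)\bigr).
\end{align*}
For each $t$, the element $\varphi(1-h_t/2)-\varphi(h_t/2)$ of $N$ lies in $N_0$, since $\vep(h_t)=1$. By Lemma~\ref{lem:ideal}, its product with $s$ lies in $N_0\subseteq B$. Hence $\psi(m_\varphi)\in\As(B)$.
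\end{proof}

\begin{corollary}\label{cor:equaliser}
We have $B=\{a\in A\colon\pi_+(a)=\pi_-(a)\}$.
\end{corollary}

\begin{proof}
If $\pi_+(a)=\pi_-(a)$, then $a$ together with the constant path is an element of $M$, and $\psi$ sends it to $a$. So $a\in A\cap\As(B)=B$. The other inclusion follows from \eqref{eq:pipm}.
\end{proof}

Theorem~\ref{thm:retraction} implies that $\iota$ is sequentially split in the sense of Barlak and Szab\'o \cite{BSz}. The next statement is an instance of their permanence results, and we recall the short argument.

\begin{corollary}\label{cor:nuclear}
The \cstar algebra $B$ is nuclear.
\end{corollary}

\begin{proof}
Since $M$ is separable and nuclear, the Choi--Effros theorem lifts $\psi$ to a family of completely positive contractions $\phi_t\colon M\to B$. We have $\phi_t(\iota(b))\to b$ for every $b\in B$. So the identity of $B$ is a pointwise limit of maps that factor, by completely positive contractions, through the nuclear algebra $M$.
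\end{proof}

Recall that an asymptotic morphism between separable \cstar algebras has a class in E-theory, which depends only on its homotopy class and is compatible with composition by $*$-homomorphisms. Recall also that $E(D_1,D_2)=KK(D_1,D_2)$ when $D_1$ is nuclear. See \cite{CH} and \cite[Section~25]{Bla}.

\begin{theorem}\label{thm:equivalence}
The embedding $\iota\colon B\to M$ is a KK-equivalence. In particular, $B$ satisfies the UCT.
\end{theorem}

\begin{proof}
Both algebras are nuclear, and $\psi\circ\iota=\id_B$. So it suffices to connect $\id_M$ and $\iota\circ\psi$ by a pointwise norm continuous path of $*$-homomorphisms $\Psi_\sigma\colon M\to\As(M)$. Such a path gives a homotopy of asymptotic morphisms through the canonical map $C([0,1],\As(M))\to\As(C([0,1],M))$.

Let $m=(a,\gamma)\in M$ and $\sigma\in[0,1]$. By parts (2) and (3) of Lemma~\ref{lem:theta},
\begin{gather}
\pi_-(\psi_\sigma(m))-\pi_+(\psi_\sigma(m))=\gamma(1-\sigma/2)-\gamma(\sigma/2),\label{eq:jump}\\
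\pi_+(\psi_\sigma(m))\,k=\gamma(\sigma/2)\,k\qquad(k\in\Kb).\label{eq:oncompacts}
\end{gather}
The part of $\gamma$ that has not been used by $\psi_\sigma$ is recorded by $c_\gamma\in C([0,1],\Kb)$, where
\[
c_\gamma(r):=\gamma\bigl(\sigma/2+r(1-\sigma)\bigr)-\gamma(\sigma/2).
\]
We regard $\As(M)$ as a subalgebra of $\As(A)\oplus\As(C([0,1],\Bb(\Hcal)))$ and define
\[
\Psi_\sigma(m):=\bigl(\psi_\sigma(m),\ \pi_+(\psi_\sigma(m))+c_\gamma\bigr).
\]

To see that this lies in $\As(M)$, let $(a_t)$ represent $\psi_\sigma(m)$. The operators $d_t:=\pi_-(a_t)-\pi_+(a_t)-c_\gamma(1)$ are compact, and they tend to $0$ by \eqref{eq:jump}. So $\Psi_\sigma(m)$ is represented by the elements $(a_t,\ r\mapsto\pi_+(a_t)+c_\gamma(r)+rd_t)$ of $M$.

The map $\Psi_\sigma$ is linear and preserves adjoints. Let $m'=(b,\eta)\in M$. Since $c_\gamma$ and $c_\eta$ have compact range in $\Kb$, we can apply \eqref{eq:oncompacts} and its adjoint uniformly in $r$, and we get
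\begin{align*}
\bigl(\pi_+(\psi_\sigma(m))+c_\gamma\bigr)&\bigl(\pi_+(\psi_\sigma(m'))+c_\eta\bigr)\\
&=\pi_+(\psi_\sigma(mm'))+\gamma(\sigma/2)c_\eta+c_\gamma\eta(\sigma/2)+c_\gamma c_\eta\\
&=\pi_+(\psi_\sigma(mm'))+c_{\gamma\eta}.
\end{align*}
So $\Psi_\sigma$ is a $*$-homomorphism. The path $\sigma\mapsto\Psi_\sigma(m)$ is continuous because $\gamma$ is uniformly continuous. For $\sigma=0$ we have $\psi_0(m)=a$ and $c_\gamma=\gamma-\gamma(0)$, so $\Psi_0(m)=m$. For $\sigma=1$ we have $c_\gamma=0$, so $\Psi_1=\iota\circ\psi$.
\end{proof}

\section{K-theory and classification}\label{sec:K}

It remains to understand the extension \eqref{eq:extension}. For this we pass from $A$ to the global crossed products. We use the following case of a theorem of Cuntz, Echterhoff and Li \cite[Section~3]{CEL}. Let a countable amenable group $G$ act on a commutative \cstar algebra $D$. Suppose that $D$ is the closed span of a countable, linearly independent set of projections which is closed under products and is permuted transitively by $G$. If $e$ is one of these projections and $G_e$ is its stabiliser, then the $*$-homomorphism $C^*(G_e)\to D\rtimes G$, $g\mapsto eu_g$, induces an isomorphism in K-theory. This way of computing the K-theory of algebras such as $A$ is due to Li \cite{Li}.

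\begin{lemma}\label{lem:KA}
The inclusion $j\colon A\to\Ccal\rtimes\Aff$ is zero in $KK(A,\Ccal\rtimes\Aff)$. Moreover $K_*(C^*(\Lambda))$ is a direct summand of $K_*(C^*(\Aff))$, and
\[
K_i(A)\cong K_{i+1}(C^*(\Aff))/K_{i+1}(C^*(\Lambda))\qquad(i\in\Z/2).
\]
\end{lemma}

\begin{proof}
The projections $1_{(x,\infty)}$, $x\in\Gamma$, satisfy the hypotheses just stated, and the stabiliser of $1_{(0,\infty)}$ is $\Lambda$. So $\kappa\colon C^*(\Lambda)\to\Ccal\rtimes\Aff$, $\mu\mapsto1_{(0,\infty)}u_\mu$, is an isomorphism in K-theory. Evaluation at $+\infty$ gives an exact sequence
\begin{equation}\label{eq:infinity}
0\to\Ccal_0\rtimes\Aff\to\Ccal\rtimes\Aff\xrightarrow{\ q\ }C^*(\Aff)\to0,
\end{equation}
and $q\circ\kappa$ is the inclusion of $C^*(\Lambda)$ in $C^*(\Aff)$. The quotient map $\Aff\to\Lambda$ induces a left inverse $q'$ of this inclusion. Hence $q'\circ q$ is an isomorphism in K-theory. As its domain and its range satisfy the UCT, it is a KK-equivalence. Now $q\circ j=0$, so the class of $j$ vanishes.

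The map $q_*$ is injective with image $K_*(C^*(\Lambda))$. So the formula for $K_i(A)$ follows from the six-term sequence of \eqref{eq:infinity}, because $A$ is a full corner of $\Ccal_0\rtimes\Aff$.
\end{proof}

Let $z:=\exp(2\pi is)\in C(X)\subseteq B$ be the coordinate function of the circle.

\begin{theorem}\label{thm:main}
Let $T=T(\Gamma,\Lambda,\ell)$ be a Thompson--Stein group and let $F$ be the stabiliser of $0$. Then $B\cong C^*_{\lambda_{T/F}}(T)$ is a unital Kirchberg algebra which satisfies the UCT. The inclusion $B\subseteq A$ induces an isomorphism on $K_0$, and a split surjection on $K_1$ whose kernel is infinite cyclic and generated by $[z]$. Consequently
\begin{align*}
K_0(B)&\cong K_1(C^*(\Gamma\rtimes\Lambda))/K_1(C^*(\Lambda)),\\
K_1(B)&\cong\Z\oplus \bigl(K_0(C^*(\Gamma\rtimes\Lambda))/K_0(C^*(\Lambda))\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The first assertion combines Proposition~\ref{prop:pi}, Corollaries~\ref{cor:B} and~\ref{cor:nuclear}, and Theorem~\ref{thm:equivalence}.

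In view of \eqref{eq:compact}, Definition~\ref{def:M} makes sense with $\Ccal\rtimes\Aff$ and $\ell^2(\Gamma)$ in place of $A$ and $\Hcal$. Call the resulting algebra $M'$. It contains $M$, and we have a morphism of extensions
\[
\begin{array}{ccccccccc}
0&\to&C_0((0,1),\Kb(\Hcal))&\to&M&\to&A&\to&0\\
&&\big\downarrow&&\big\downarrow&&\phantom{\scriptstyle j}\big\downarrow{\scriptstyle j}\\
0&\to&C_0((0,1),\Kb(\ell^2(\Gamma)))&\to&M'&\to&\Ccal\rtimes\Aff&\to&0 .
\end{array}
\]
Both rows are semisplit, since the quotients are nuclear. The left vertical arrow is a KK-equivalence, and the class of $j$ is zero by Lemma~\ref{lem:KA}. By naturality, the class of the upper row in $KK^1(A,C_0((0,1),\Kb))$ is zero. So the identity of $A$ lifts to $KK(A,M)$, and the six-term sequence of \eqref{eq:extension} breaks into split short exact sequences. That is, $K_0(M)\to K_0(A)$ is an isomorphism and
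\[
0\to\Z\to K_1(M)\to K_1(A)\to0
\]
is split exact. Here $\Z$ is generated by the class of $\omega:=(1,\ r\mapsto1+(e^{2\pi ir}-1)e_{00})$.

Let $m=(s,\ r\mapsto\pi_+(s)+re_{00})$, a self-adjoint element of $M$. Then $\exp(2\pi im)=\iota(z)\omega$, so $\iota_*[z]=-[\omega]$. The composition of $\iota$ with $M\to A$ is the inclusion of $B$ in $A$. The remaining assertions now follow from Theorem~\ref{thm:equivalence} and Lemma~\ref{lem:KA}.
\end{proof}

By the Kirchberg--Phillips theorem \cite{Phi}, unital Kirchberg algebras satisfying the UCT are classified by the triple $(K_0,[1],K_1)$. We make this explicit for the Higman--Thompson groups $T_{n,k}:=T(\Z[1/n],n^\Z,k)$, where $n\geq2$ and $k\geq1$ are integers. Thompson's group is $T_{2,1}$.

\begin{corollary}\label{cor:T}
For $T=T_{n,k}$, the algebra $C^*_{\lambda_{T/F}}(T)$ is the unital UCT Kirchberg algebra with
\[
(K_0,[1],K_1)\cong(\Z/(n-1),\ k,\ \Z).
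\]
In particular, for Thompson's group $T$ it is the unital UCT Kirchberg algebra with $K_0=0$ and $K_1=\Z$, and it is not isomorphic to $\Ocal_2$.
\end{corollary}

\begin{proof}
Let first $k=1$, and put $g_i(y):=(y+i)/n$ for $0\leq i<n$. The isometries $u_{g_i}p$ satisfy the Cuntz relations. They generate $A$, because every $u_g1_I\in A$ is a finite sum of elements $u_g1_{I'}$ in which both $I'$ and $gI'$ have the form $(an^{-b},(a+1)n^{-b})$ with integers $a,b\geq0$. So $A\cong\Ocal_n$. For general $k$, the integer translations give $A\cong M_k(\Ocal_n)$. By \cite{Cun} we have $(K_0(A),[1],K_1(A))\cong(\Z/(n-1),k,0)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Since $A$ is simple, each of its unital representations restricts to a representation of $T$ that generates a copy of $B$. So Theorem~\ref{thm:main} also describes, for instance, the \cstar algebra generated by the Koopman representation of $T$ on $L^2(X)$, which comes from the natural representation of $\Ccal_0\rtimes\Aff$ on $L^2(\R)$.
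\end{remark}

\section{The \cstar algebra generated by Thompson's group \texorpdfstring{$F$}{F}}\label{sec:F}

In this section $(\Gamma,\Lambda,\ell)=(\Z[1/2],2^\Z,1)$. So $A=\Ocal_2$, and the \cstar algebra generated by $v(F)$ is the algebra $C^*_\pi(F)$ of \cite{HO}. Let
\[
W:=\{(\zeta_1,\zeta_2)\in\Tb^2\colon(\zeta_1-1)(\zeta_2-1)=0\},
\]
a wedge of two circles.

\begin{theorem}\label{thm:F}
There is an exact sequence
\[
0\to C^*_\pi(T)\otimes\Kb\to C^*_\pi(F)\to C(W)\to0 .
\]
\end{theorem}

\begin{proof}
Let $Y:=X\setminus\{0\}$. By Proposition~\ref{prop:functions} and Example~\ref{ex:bump}, $C^*_\pi(F)$ contains $C_0(Y)$. So it equals the algebra $N$ of Section~\ref{sec:denjoy}. Let $L$ be the hereditary \cstar subalgebra of $B$ generated by $C_0(Y)$.

We claim that $L\subseteq N$. The algebra $L$ is the closed span of the elements $v_gf$, where $g\in T$ and $f\in C_c(Y\cap g^{-1}Y)$. Using a partition of unity, we may assume that $f$ is supported in a closed interval $[x,y]\subseteq Y\cap g^{-1}Y$ with dyadic endpoints. By \cite[Lemma~4.2]{CFP}, some element of $F$ sends $x$ to $g(x)$ and $y$ to $g(y)$. Replacing it by $g$ on $[x,y]$, we get $k\in F$ that agrees with $g$ on $[x,y]$. Then $v_gf=v_kf\in N$ by \eqref{eq:germ}, which proves the claim. Since $v(F)$ normalises $C_0(Y)$, it follows that $L$ is the ideal of $N$ generated by $C_0(Y)$.

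The algebra $L$ is separable, simple and purely infinite. It is not unital, because it has an approximate unit in $C_0(Y)$. So it is stable \cite{Zha}, and $L\cong B\otimes\Kb$ by Brown's theorem \cite{Bro}.

To identify the quotient, choose $g_+\in F$ which is the identity on $[1/2,1]$ and has slope $2$ to the right of $0$. Choose also $g_-\in F$ which is the identity on $[0,1/2]$ and has slope $2$ to the left of $1$. These elements commute, and $(v_{g_+}-1)(v_{g_-}-1)=0$ by \eqref{eq:germ}. Every $g\in F$ agrees with some $g_+^mg_-^n$ on a neighbourhood of $0$ in $X$, and then $v_g-v_{g_+}^mv_{g_-}^n\in L$, again by \eqref{eq:germ}. So $N/L$ is generated by two commuting unitaries whose joint spectrum lies in $W$.

For $\zeta\in\Tb$, let $\alpha_\zeta$ be the gauge automorphism of $A$, which multiplies $u_g1_I$ by $\zeta^n$ when $g$ has slope $2^n$. The line $\mathbb{C}\delta_0$ is invariant under $\pi_\pm(\alpha_\zeta(N))$. The two resulting characters of $N$ vanish on $C_0(Y)$, hence on $L$, and their values at $(v_{g_+},v_{g_-})$ are $(\zeta,1)$ and $(1,\zeta)$. So the joint spectrum is all of $W$.
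\end{proof}

\begin{corollary}
The \cstar algebra $C^*_\pi(F)$ is nuclear and satisfies the UCT. Its K-groups are $K_0\cong\Z$ and $K_1\cong\Z^3$.
\end{corollary}

\begin{proof}
The ideal and the quotient in Theorem~\ref{thm:F} are nuclear and satisfy the UCT, so the same holds for $C^*_\pi(F)$. Their K-groups $(K_0,K_1)$ are $(0,\Z)$ and $(\Z,\Z^2)$, respectively. The exponential map vanishes because $K_0(C(W))$ is generated by the class of the unit, and the six-term sequence gives the result.
\end{proof}

\end{document}
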